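\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\def\co{\colon\thinspace}

\begin{document}

\title{Amphichirality and homology sphere groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawauchi proved that a strongly negative amphichiral knot $K$ is rationally slice, so its surgeries are rational homology cobordant to lens spaces. We prove an integral version: for every knot $J$ and every odd $p$, the $p/2$-surgeries on $J$ and on $J\sharp K$ are smoothly integral homology cobordant. Moreover, $\pm 1/2$-surgery on $K$ bounds a smooth contractible manifold, and $K$ is slice in a smooth manifold homeomorphic to $\CP^2\sharp\CP^2$. We also show that a rational homology sphere with an orientation-reversing involution bounds a smooth rational homology ball if and only if its first homology has square order. Hence all prime power cyclic branched covers of strongly positive amphichiral knots bound rational homology balls.
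\end{abstract}
\maketitle

\section{Introduction}

Understanding the integral and rational homology sphere groups $\Theta^3_\Z$ and $\Theta^3_\Q$ requires both obstructions to homology cobordisms and ways of building them. Here we study cobordisms built from an orientation-reversing involution. All manifolds and involutions are smooth.

Aceto and Larson \cite{AL} studied the natural homomorphism $\psi\co\Theta^3_\Z\to\Theta^3_\Q$ and the double branched cover homomorphism $\beta\co\mathcal{C}\to\Theta^3_\Q$ on the knot concordance group. Their elements of both kernels come from $1/n$-surgeries on the figure-eight knot. These bound rational homology balls, but for odd $n$ they bound no integral homology ball. The rational balls are explained by symmetry: Kawauchi \cite{Kaw2} showed that every strongly negative amphichiral knot is rationally slice (see Section \ref{background} for definitions). His construction introduces $2$-torsion in homology. Our main result is that for half-integral slopes this torsion can always be avoided.

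\begin{thm}\label{thm:half}
Let $K\subset S^3$ be a strongly negative amphichiral knot. For every knot $J\subset S^3$ and every odd integer $p$, the manifolds $S^3_{p/2}(J\sharp K)$ and $S^3_{p/2}(J)$ are integral homology cobordant.
\end{thm}

In particular, every half-integral surgery on $K$ is integral homology cobordant to a lens space. For $p=\pm1$ we can also control the fundamental group.

\begin{thm}\label{thm:contractible}
If $K$ is strongly negative amphichiral, then $S^3_{1/2}(K)$ and $S^3_{-1/2}(K)$ bound smooth contractible $4$-manifolds.
\end{thm}

These conclusions are classical for slice knots \cite{Gor}. However, $K$ need not be algebraically slice, and its topological $4$-genus can be arbitrarily large \cite{Mil}. For the figure-eight knot Theorem \ref{thm:contractible} is known, as a case of Fickle's theorem on genus one knots \cite{Fic,ET}.

Both theorems come from a move that can be performed in any $3$-manifold. Let $B_0$ be a M\"obius band embedded in a closed oriented $3$-manifold $Y$, with boundary $\eta$. Define $Y(B_0,K)$ by removing a tubular neighborhood of $\eta$ and gluing in the exterior of $K$. The longitude of $K$ is glued to a meridian of $\eta$, and the meridian of $K$ is glued to the push-off of $\eta$ along $B_0$.

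\begin{thm}\label{thm:move}
If $K$ is strongly negative amphichiral, then $Y(B_0,K)$ is integral homology cobordant to $Y$.
\end{thm}

The same construction has a consequence for closed $4$-manifolds.

\begin{thm}\label{thm:cp2}
Every strongly negative amphichiral knot is smoothly slice in a smooth $4$-manifold homeomorphic to $\CP^2\sharp\CP^2$.
\end{thm}

Thus either all these knots are smoothly slice in the standard $\CP^2\sharp\CP^2$, or that manifold has an exotic smooth structure.

We then turn to involutions of rational homology spheres, and determine which classes of $\Theta^3_\Q$ they represent.

\begin{thm}\label{thm:involution}
Let $Y$ be a rational homology sphere with an orientation-reversing involution. If $|H_1(Y)|$ is a square, then $Y$ bounds a rational homology ball. Otherwise $Y$ is rational homology cobordant to $\RP^3$.
\end{thm}

In particular, every integral homology sphere with such an involution lies in the kernel of $\psi$. We also obtain elements of the kernel of $\beta$.

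\begin{cor}\label{cor:covers}
If $K$ is strongly positive amphichiral and $q$ is a prime power, then the $q$-fold cyclic branched cover $\Sigma_q(K)$ bounds a rational homology ball.
\end{cor}

These results are constructions, and they stop short of the main questions discussed in \cite{AL}. They do not determine the kernel or image of $\psi$, and they do not decide whether an alternating knot can be topologically but not smoothly slice.

Section \ref{background} contains definitions and a comparison with earlier work. In Section \ref{prelim} we describe the twisted interval bundle associated with an involution. We prove Theorems \ref{thm:half}--\ref{thm:cp2} in Section \ref{mobius}. In Section \ref{rational} we prove Theorem \ref{thm:involution} and Corollary \ref{cor:covers}, together with a version for manifolds with torus boundary.

\section{Background}\label{background}

For $R=\Z$ or $\Q$, an \emph{$R$-homology cobordism} is a compact oriented $4$-manifold $W$ with boundary $-Y_0\sqcup Y_1$ such that both inclusions $Y_i\to W$ are $R$-homology equivalences. The $R$-homology spheres modulo this relation form the group $\Theta^3_R$ under connected sum. Homology has integer coefficients unless otherwise indicated. We use the standard fact that $|H_1(Y)|$ is a square if $Y$ bounds a rational homology ball. Since $\RP^3\cong-\RP^3$, the class $[\RP^3]\in\Theta^3_\Q$ therefore has order two. A knot is \emph{slice in} a closed $4$-manifold if it bounds a smooth disk in the complement of an open ball.

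Let $\tau$ be an orientation-reversing involution of $S^3$ with exactly two fixed points, and let $K$ be an invariant knot. We call $K$ \emph{strongly negative amphichiral} if $\tau$ reverses its orientation, and \emph{strongly positive amphichiral} otherwise. In the first case both fixed points lie on $K$, and in the second case neither does. The earlier results closest to ours are the following.

\begin{itemize}
\item For strongly negative amphichiral $K$, the involution induces a free involution of $S^3_0(K)$. Kawauchi \cite{Kaw2} used the twisted interval bundle over the quotient to build a rational homology ball in which $K$ is slice. Levine \cite{Lev} showed that this ball does not depend on $K$. Levine, Lidman and Piccirillo \cite{LLP} used the same free involution to construct exotic $4$-manifolds.

\item Birman \cite{Bir}, Galewski and Stern \cite{GS}, and Hsiang and Pao \cite{HP} showed that an integral homology sphere with an orientation-reversing involution has trivial Rokhlin invariant (see also \cite{Sie}). Kawauchi \cite{Kaw1} showed that for a closed oriented $3$-manifold with such an involution, the torsion of $H_1$ has the form $A\oplus A$ or $A\oplus A\oplus\Z/2$. Theorem \ref{thm:involution} is the counterpart of this dichotomy in $\Theta^3_\Q$.

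\item Aceto, Meier, Miller, Miller, Park and Stipsicz \cite{AMMMPS} proved the conclusion of Corollary \ref{cor:covers} for a family of closures of the $3$-braids $(\sigma_1\sigma_2^{-1})^n$, and showed that several of these knots are not slice.

\item Brod \cite{Bro} showed that a rationally slice knot need not bound null-homologous disks in connected sums of copies of $\CP^2$ of both orientations. The disks in Theorem \ref{thm:cp2} are not required to be null-homologous.
\end{itemize}

The twisted interval bundles below are those of Kawauchi's construction, and our cut-and-paste operation is modeled on the knot surgery of Fintushel and Stern \cite{FS}. The new step is to insert the bundle along a M\"obius band in a $4$-manifold that is already given. This leaves the integral homology unchanged.

\section{Preliminaries on involutions and interval bundles}\label{prelim}

For a space $X$ with an involution $\tau$, set
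$$
T(X)=\bigl(X\times[-1,1]\bigr)\big/\bigl((x,s)\sim(\tau x,-s)\bigr).
$$
We identify $X$ with the image of $X\times\{1\}$. The space $T(X)$ deformation retracts to $X/\tau$. If $X$ is a compact oriented $3$-manifold and $\tau$ is free and orientation-reversing, then $T(X)$ is an oriented $4$-manifold with boundary $X\cup T(\partial X)$. We smooth corners without further comment.

Our model is the solid torus
$$
U=D^2\times S^1\subset\mathbb{C}^2,\qquad \tau(w,z)=(\overline{w},-z),
$$
with the curves $\mu=\{1\}\times S^1$ and $\lambda=\partial D^2\times\{1\}$. Forgetting $w$ exhibits $T(U)$ as a disk bundle over the M\"obius band $T(S^1)$. The real and imaginary parts of $w$ split the associated plane bundle into a trivial line bundle and a nontrivial one. The circle bundle is $T(\partial U)$, the curve $\lambda$ is one of its fibers, and $\mu$ is the boundary of the section $w=1$.

For the rest of this section and all of the next, $K$ is a strongly negative amphichiral knot with involution $\tau$. Let $X$ be the exterior of an invariant tubular neighborhood of $K$. Note that $\tau$ acts freely on $X$.

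\begin{lemma}\label{boundary}
There is an equivariant diffeomorphism $\partial X\cong\partial U$ under which $\mu$ is a meridian of $K$ and $\lambda$ is a Seifert longitude.
\end{lemma}

\begin{proof}
Choose an invariant metric, and parametrize $K$ by the unit circle so that $\tau$ acts by $w\mapsto\overline{w}$. We construct a unit normal field $e$ along $K$ with $\tau_*e=-e$. At each fixed point $d\tau=-I$. So if $v$ is a unit normal field near that point, then $v-\tau_*v$ is nonzero nearby, and we normalize it. Extend these two germs over one of the arcs of $K$ joining the fixed points, and define $e$ on the other arc by the required identity.

Since $\tau$ reverses the orientations of both $S^3$ and $K$, it preserves the orientation of the normal bundle and acts on it complex linearly. In the trivialization given by $e$ it is therefore $(w,z)\mapsto(\overline{w},-z)$. This gives the diffeomorphism, and $\mu$ is a meridian.

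On $H_1(\partial X)$ we have $\tau_*\mu=\mu$ and $\tau_*\lambda=-\lambda$. The Seifert longitude generates the kernel of $H_1(\partial X)\to H_1(X)$, so it is a primitive eigenvector of $\tau_*$. It is not $\pm\mu$, so it is $\pm\lambda$.
\end{proof}

From now on we identify $\partial X$ with $\partial U$. Let $\zeta$ denote the circle $\mu/\tau$. The fundamental group of the Klein bottle $\partial X/\tau$ is generated by $\zeta$ and $\lambda$, and in it $\zeta^2=\mu$.

\begin{lemma}\label{pinch}
There is a map of pairs $f\co (T(X),X)\to(T(U),U)$ which is the identity on $T(\partial X)$, and such that $f$ and $f|_X$ are integral homology equivalences.
\end{lemma}

\begin{proof}
The inclusion $\mu\to X$ is an equivariant homology equivalence. For an equivariant cell structure, $C_*(X,\mu)$ is thus a bounded acyclic complex of free $\Z[\Z/2]$-modules. Such a complex is contractible, so it stays acyclic after tensoring with $\Z$. Hence $\zeta\to X/\tau$ is a homology equivalence. The inclusion $\zeta\to U/\tau$ is a homotopy equivalence.

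It follows that $H^1(X/\tau)$ and $H^1(U/\tau)$ are infinite cyclic, with generators taking the value $1$ on $\zeta$. Both generators vanish on $\lambda$, which is null-homologous in $X$ and in $U$. So they have the same restriction to $\partial X/\tau$. Since $U/\tau$ is a $K(\Z,1)$, the identity of the boundary extends to a map $X/\tau\to U/\tau$.

Each quotient has a unique connected double cover, so this map lifts to an equivariant map $g\co X\to U$. We choose the lift that is the identity on $\partial X$, and let $f$ be induced by $g\times\mathrm{id}$. The maps $g$ and $f$ are the identity on the circles $\mu$ and $\zeta$ respectively, and these circles carry all the homology.
\end{proof}

\section{M\"obius bands and homology cobordisms}\label{mobius}

Let $Z$ be a compact connected oriented $4$-manifold, and let $B\subset Z$ be a properly embedded M\"obius band with boundary $\eta$. The normal bundle of $B$ is nonorientable, and there is only one nonorientable plane bundle over $B\simeq S^1$. A tubular neighborhood of $B$ can therefore be identified with $T(U)$, so that $U$ is a neighborhood of $\eta$ in $\partial Z$. Given a nowhere zero normal field along $B$, we may take it to be the section $w=1$. Then $\mu$ is the push-off of $\eta$ along this field, and $\lambda$ is a meridian of $\eta$.

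Let $C$ be the closure of $Z\setminus T(U)$, and define
$$
Z_K=C\cup_{T(\partial X)}T(X).
$$
Both pieces are orientable and are glued along a connected set, so the orientation of $C$ extends to $Z_K$. The boundary of $Z_K$ is obtained from $\partial Z$ by replacing $U$ with $X$.

\begin{theorem}\label{main}
The manifold $Z_K$ has the following properties.
\begin{enumerate}
\item There is a degree one map $F\co(Z_K,\partial Z_K)\to(Z,\partial Z)$ which is the identity on $C$, and which is an integral homology equivalence on both $Z_K$ and $\partial Z_K$. In particular, $Z_K$ and $Z$ have isomorphic intersection forms.
\item If $\pi_1(C)$ has order at most two and is generated by a meridian of $B$, then $Z_K$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the identity on $C$ and the map $f$ of Lemma \ref{pinch} on $T(X)$. It has degree one, since an interior point of $C$ has a single preimage, near which $F$ is the identity. Now compare the Mayer--Vietoris sequences of $C\cup T(X)$ and $C\cup T(U)$, and those of the induced decompositions of the boundaries. The five lemma gives (1).

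For (2), van Kampen's theorem shows that $\pi_1(Z_K)$ is the pushout of
$$
\pi_1(C)\longleftarrow\pi_1(\partial X/\tau)\longrightarrow\pi_1(X/\tau).
$$
Squares are trivial in $\pi_1(C)$, so $\mu=\zeta^2$ dies in $\pi_1(Z_K)$. The meridian normally generates $\pi_1(X)$, so all of $\pi_1(X)$ dies, including $\lambda$. By hypothesis $\lambda$ generates $\pi_1(C)$, so $\pi_1(C)$ dies, and hence so does $\zeta$. Finally, $\pi_1(X/\tau)$ is generated by $\zeta$ and the index two subgroup $\pi_1(X)$.
\end{proof}

We apply this to bands pushed in from the boundary. The next lemma is standard (compare \cite{GL}).

\begin{lemma}\label{push}
Let $B_0\subset\partial Z$ be an embedded M\"obius band with boundary $\eta$, and let $B$ be obtained by pushing its interior into a collar of $\partial Z$. Then $B$ has a nowhere zero normal field which induces the same framing on $\eta$ as $B_0$ does. If $Z$ is the $4$-ball, then $\pi_1(C)\cong\Z/2$, generated by a meridian.
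\end{lemma}

\begin{proof}
Enlarge $B_0$ slightly to an open M\"obius band $B_0^+\subset\partial Z$. The push takes place in the $3$-manifold $B_0^+\times[0,1]$ inside the collar, and it sweeps out a compact region $R$ bounded by $B_0\cup B$. We arrange that $B$ meets $\partial Z$ orthogonally. The outward normal of $R$ in $B_0^+\times[0,1]$ is a nowhere zero normal field along $B$, and along $\eta$ it is tangent to $B_0^+$. This proves the first claim.

Suppose that $Z$ is the $4$-ball, with its radial collar. Then $Z\setminus R$ is star-shaped. The hypersurface $R\setminus B$ in $Z\setminus B$ has the homotopy type of $B_0$. It is nonorientable and hence one-sided. Its tubular neighborhood therefore has fundamental group $\Z$, and meets $Z\setminus R$ in a connected set carrying the subgroup $2\Z$. By van Kampen's theorem $\pi_1(Z\setminus B)\cong\Z/2$. Since $Z$ is simply connected, a meridian normally generates this group, and so generates it.
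\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:move}]
Take $Z=Y\times[0,1]$, push in $B_0\subset Y\times\{1\}$, and use the normal field of Lemma \ref{push}. Then $Z_K$ is a cobordism from $Y$ to $Y(B_0,K)$. The definition of $Y(B_0,K)$ leaves two signs in the gluing map unspecified. All choices arise in this way, because the maps $(w,z)\mapsto(\overline{w},z)$ and $(w,z)\mapsto(w,\overline{z})$ commute with $\tau$ and so act on $T(U)$.

The map $F$ of Theorem \ref{main} is a homology equivalence from $Z_K$ to $Y\times[0,1]$, and from each end of $Z_K$ to the corresponding end of $Y\times[0,1]$. Hence the inclusion of each end of $Z_K$ is a homology equivalence.
\end{proof}

It remains to recognize half-integral surgery as an instance of the move.

\begin{lemma}\label{surgery}
Let $J\subset S^3$ be a knot, let $p$ be odd, and put $Y=S^3_{p/2}(J)$. There is a M\"obius band $B_0\subset Y$ with $Y(B_0,K)\cong S^3_{p/2}(J\sharp K)$ as oriented manifolds.
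\end{lemma}

\begin{proof}
Let $\eta$ be a meridian of $J$ lying just outside the tubular neighborhood $\nu J$. The knot $J\sharp K$ is the satellite of $K$ with pattern $J$ and axis $\eta$. Thus $S^3_{p/2}(J\sharp K)$ is obtained from $Y$ by replacing a neighborhood of $\eta$ with $X$, where $\lambda$ is glued to a meridian of $\eta$ and $\mu$ to its $0$-framed push-off in $S^3$. Isotope $\eta$ onto the torus $\partial\nu J$. Parallel meridians of $J$ are unlinked, so the $0$-framing is the framing induced by this torus.

Let $V\subset Y$ be the surgery solid torus. Its meridian has slope $p/2$, and so meets $\eta$ twice. Hence $\eta$ is a $(2,r)$ curve on $\partial V$ for some odd $r$. It therefore bounds a properly embedded M\"obius band $B_0\subset V$, swept out by a diameter of the meridian disk making $r$ half turns. Since $B_0$ is transverse to $\partial V$, these two surfaces induce the same framing on $\eta$. The replacement above is thus the one defining $Y(B_0,K)$.
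\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Combine Lemma \ref{surgery} with Theorem \ref{thm:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
Apply Lemma \ref{surgery} with $J$ the unknot and $p=\pm1$, so that $Y=S^3$. Push $B_0$ into the $4$-ball $Z$. Then $\partial Z_K=S^3_{\pm1/2}(K)$. By Lemma \ref{push} and Theorem \ref{main}, $Z_K$ is acyclic and simply connected, and hence contractible.
\end{proof}

The denominator two is essential to this argument. To treat $1/n$-surgery we would need a M\"obius band in the $4$-ball bounded by the unknot, with normal Euler number $\pm n$. By Massey's theorem \cite{Mas} this exists only for $|n|=2$. In a larger $4$-manifold other Euler numbers become available.

\begin{proof}[Proof of Theorem \ref{thm:cp2}]
The two standard projective planes in $S^4$ have normal Euler numbers $2$ and $-2$. Let $P\subset\CP^2\sharp\CP^2$ be the connected sum of the second one with a complex line in each summand. Then $P$ is a projective plane with normal Euler number $-2+1+1=0$, so it has a nowhere zero normal field. Another line $S$ in the first summand meets $P$ transversely in a single point.

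Remove a small open ball centered on $P$ and disjoint from $S$. This leaves a manifold $Z$ containing a properly embedded M\"obius band $B$, whose boundary is an unknot $\eta$. The normal field extends over the disk removed from $P$, so it induces the $0$-framing on $\eta$. Form $Z_K$ using this field. The curve $\mu$ bounds a disk in the solid torus $\overline{\partial Z\setminus U}$, so $\partial Z_K$ is the meridional filling of $X$. Thus $\partial Z_K\cong S^3$, and $\lambda$ is a copy of $K$ in it. Orientations do not matter here, since $K$ is isotopic to its mirror image as an unoriented knot.

We may assume that $S$ meets $T(U)$ in one fiber disk. Then $S\cap C$ is a disk bounded by a fiber of the circle bundle $T(\partial X)\to B$. Add to it the union of the fibers over an arc in $B$ running to $\eta$, and smooth the corner. The result is a properly embedded disk in $Z_K$ bounded by $\lambda$. So $K$ is slice in the closed manifold obtained from $Z_K$ by attaching a $4$-ball.

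The group $\pi_1(C)$ is normally generated by a meridian of $B$, which bounds the disk $S\cap C$. Hence $C$ is simply connected. By Theorem \ref{main} the closed manifold is simply connected, with intersection form $\langle1\rangle\oplus\langle1\rangle$. Closed smooth simply connected $4$-manifolds with isomorphic intersection forms are homeomorphic \cite{Fre}, and this completes the proof.
\end{proof}

\section{Involutions and the rational homology sphere group}\label{rational}

We now allow fixed points. Let $\tau$ be an orientation-reversing involution of a compact oriented $3$-manifold $M$. At a fixed point, $d\tau$ has eigenvalues $(1,1,-1)$ or $(-1,-1,-1)$. The fixed set thus consists of surfaces and isolated interior points.

Along a fixed surface, the involution $(x,s)\mapsto(\tau x,-s)$ of $M\times[-1,1]$ rotates the normal planes through $\pi$. There $T(M)$ is a smooth manifold, and the quotient map is a double branched cover. Each isolated fixed point gives a point of $T(M)$ whose neighborhood is a cone on $\RP^3$. Away from these points $T(M)$ is an oriented smooth manifold. By the transfer, $H_*(T(M);\Q)$ is the $\tau$-invariant part of $H_*(M;\Q)$.

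\begin{lemma}\label{cones}
Let $W$ be a compact connected space which is an oriented smooth $4$-manifold away from $k$ interior points, each having a neighborhood that is a cone on $\RP^3$. Suppose that $b_1(W)=b_2(W)=0$, and that $\partial W$ is a nonempty union of rational homology spheres $Y_1,\dots,Y_r$. Then $[Y_1]+\dots+[Y_r]=k[\RP^3]$ in $\Theta^3_\Q$.
\end{lemma}

\begin{proof}
Remove the open cones. By Mayer--Vietoris the resulting manifold $W'$ still has $b_1=b_2=0$. Next remove neighborhoods of disjoint arcs joining $Y_1$ to each of the other boundary components. This gives a manifold $W''$ whose boundary is the connected sum of the $Y_i$ and $k$ copies of $\RP^3$.

We recover $W'$ from $W''$ by attaching $3$-handles along spheres that separate the boundary. These spheres are null-homologous, so $b_1(W'')=b_2(W'')=0$. Since $\partial W''$ is connected, duality gives $b_3(W'')=0$. Thus $W''$ is a rational homology ball, and the lemma follows because $[\RP^3]=-[\RP^3]$.
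\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:involution}]
Let $k$ be the number of isolated fixed points. The involution acts by $-1$ on $H_3(Y;\Q)$, so $T(Y)$ has the rational homology of a point. Its boundary is $Y$, and Lemma \ref{cones} gives $[Y]=k[\RP^3]$.

If $k$ is even, then $Y$ bounds a rational homology ball and $|H_1(Y)|$ is a square. If $k$ is odd, then $Y\sharp\RP^3$ bounds a rational homology ball. In that case $2|H_1(Y)|$ is a square, so $|H_1(Y)|$ is not.
\end{proof}

The theorem fails for general amphichiral manifolds. For example, $L(5,2)$ is amphichiral, and neither $5$ nor $10$ is a square.

\begin{proof}[Proof of Corollary \ref{cor:covers}]
Let $X$ be an invariant exterior of $K$. The involution $\tau$ preserves the kernel of $\pi_1(X)\to\Z/q$, so it lifts to the $q$-fold cyclic cover. It has a fixed point $x\in X$, and we choose a lift fixing a preimage of $x$. The square of this lift is a deck transformation with a fixed point, so it is the identity. On the tubular neighborhood of $K$ we may assume that $\tau$ acts by isometries between the fiber disks. The lift then extends to a smooth orientation-reversing involution of $\Sigma_q(K)$.

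Since $q$ is a prime power, $\Sigma_q(K)$ is a rational homology sphere. Hartley and Kawauchi \cite{HK} proved that the Alexander polynomial of a strongly positive amphichiral knot equals $h(t)^2$, up to a unit, for some $h\in\Z[t]$. With $\omega=e^{2\pi i/q}$, Fox's formula gives
$$
|H_1(\Sigma_q(K))|=\Bigl|\prod_{j=1}^{q-1}h(\omega^j)\Bigr|^2 .
$$
The product is an integer, so Theorem \ref{thm:involution} applies.
\end{proof}

Here is a family of alternating examples. Let $m,n\geq3$ be odd and coprime, and consider the $m$-braids
$$
a=\sigma_1\sigma_3\cdots\sigma_{m-2},\qquad b=\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{m-1}^{-1}.
$$
The closure of $(ab)^n$ is an alternating knot. Draw it around a vertical cylinder as $2n$ equally spaced blocks. Reflection in the horizontal midplane takes $\sigma_i$ to $\sigma_{m-i}^{-1}$, and so exchanges the blocks $a$ and $b$. Since $n$ is odd, rotation through $\pi$ about the vertical axis also exchanges them. The composite is $x\mapsto-x$, and it preserves the knot and its orientation. So Corollary \ref{cor:covers} applies. The knots of \cite{AMMMPS} belong to the case $m=3$.

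We finish with a relative form of Theorem \ref{thm:involution}. A \emph{rational homology solid torus} is a compact oriented $3$-manifold $M$ with torus boundary and the rational homology of a circle. Its \emph{rational longitude} $\lambda_M$ is the slope that dies in $H_1(M;\Q)$.

\begin{proposition}\label{relative}
Let $Y=M\cup E$ be a rational homology sphere obtained by gluing two rational homology solid tori. Suppose that $M$ has an orientation-reversing involution $\tau$ which acts trivially on $H_1(M;\Q)$ and has $k$ isolated fixed points. Then
$$
[Y]=[E(\lambda_M)]+k[\RP^3]
$$
in $\Theta^3_\Q$, where $E(\lambda_M)$ is the Dehn filling of $E$ along $\lambda_M$.
\end{proposition}

\begin{proof}
The involution acts on $H_1(\partial M;\Q)$ with determinant $-1$, and trivially on the quotient by $\lambda_M$. So it reverses $\lambda_M$, and $T(\partial M)$ is a rational homology solid torus with the same rational longitude as $M$. Hence $Y'=T(\partial M)\cup E$ and $E(\lambda_M)$ are rational homology spheres.

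Attach $T(M)$ to $Y\times[0,1]$ along $M\times\{1\}$. The result has boundary $-Y\sqcup Y'$. It has $b_1=b_2=0$, since $M\to T(M)$ is a rational homology equivalence. By Lemma \ref{cones}, $[Y]=[Y']+k[\RP^3]$.

An orientation-reversing involution of the torus is conjugate to one of
$$
(w,z)\mapsto(\overline{w},-z),\qquad (w,z)\mapsto(\overline{w},z),\qquad (w,z)\mapsto(z\overline{w},z).
$$
In each case the reversed slope is $\{z=1\}$, and the same formula defines an involution of $D^2\times S^1$ without isolated fixed points. So $\tau|_{\partial M}$ extends over the solid torus with meridian $\lambda_M$. Applying the previous paragraph to this solid torus in place of $M$ gives $[E(\lambda_M)]=[Y']$.
\end{proof}

Taking $E$ to be a solid torus, we see that every rational homology sphere obtained by Dehn filling $M$ lies in the subgroup $\mathcal{L}\subset\Theta^3_\Q$ generated by lens spaces. Lisca's classification \cite{Lis} therefore decides which connected sums of such fillings bound rational homology balls. Since $\psi(\Theta^3_\Z)\cap\mathcal{L}=0$ by \cite[Theorem 1]{AL}, such a sum bounds a rational homology ball whenever it is rational homology cobordant to an integral homology sphere.

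\end{document}
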